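# Polynomial-cost optimality of gain-only schedules in dynamical analog solvers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that Ising machines approach the ground state of the Sherrington–Kirkpatrick (SK) model in a number of iterations that is independent of system size and polynomial in the inverse accuracy. We prove such a bound for the discrete-time simCIM and digCIM. At zero field and any fixed positive temperature, a predetermined sequence of gains brings the decoded energy within $\epsilon$ of the ground state energy after $\epsilon^{-O(1)}$ matrix vector multiplications. No other parameter is varied. The gains are polynomially bounded, and inverse-polynomial errors are tolerated at every step. The proof shows that gain pulses turn each analog amplitude into a small digital memory. For the Coherent Ising Machine with cubic saturation and weak noise, we prove that gain-only schedules reach every accuracy in a size-independent number of steps.

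## I. Introduction

Many combinatorial problems amount to minimizing an Ising energy per spin,

$$E(\sigma)=-\frac1{2N}\sum_{ij}\sigma_iJ_{ij}\sigma_j,\qquad \sigma\in\{\pm1\}^N. \tag{1}$$

Ising machines replace the spins by real amplitudes, let them evolve, and read out their signs [1]. The energy of the sign vector is called the decoded energy. Examples include the Coherent Ising Machine (CIM) [2] and its variants simCIM [3] and digCIM [4]. Once the couplings are loaded, the user controls only a few global parameters, chiefly the gain $a$ and the noise temperature $T$.

Zhou *et al.* [4] asked what such control can achieve on the SK model. Their dynamical mean-field theory shows that the time needed to reach a given energy does not depend on $N$. Whether energies near the ground state value $E_\infty\approx-0.7632$ are reached at all was examined numerically. For simCIM and digCIM, their fits give a cost $N^2\epsilon^{-1/\xi}$ at accuracy $\epsilon$, with $\xi$ between 0.71 and 0.94, and they note that no corresponding bound is proved. They also found that gain ramps can be halted by an effective gap in the amplitude distribution. For CIM and digCIM they therefore recommend scheduling the temperature.

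Rigorous results exist for purpose-built algorithms. Message passing reaches $E_\infty$ if the Parisi order parameter has full support [5,6], a property established in recent preprints [7–9]. Jekel, Sandhu and Shi [10] reach it by Hessian ascent, following Subag [11]. Herman *et al.* [12] reduced the cost of message passing to $O(N^2/\epsilon)$. These algorithms store several variables per spin and apply nonlinearities tailored to the Parisi solution. An Ising machine has one variable per spin and a fixed nonlinearity. Among devices with only global controls, the quantum approximate optimization algorithm attains $E_\infty$ with two angles per layer, but that result gives no bound on the depth [13].

In this paper, we prove a cost bound $N^2\epsilon^{-O(1)}$ for simCIM and digCIM, with the gain as the only control. We know of no earlier bound of this form for an Ising machine. We also prove that the gain alone suffices for the cubic CIM. Our schedules are pulsed, and they rely on the discrete time step. The exponent is large and does not compete with that of Ref. [12].

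Two ideas are borrowed. Storing discrete data in an analog variable goes back at least to Siegelmann and Sontag [14]. The algorithm that our schedule executes is an error-tolerant form of Hessian ascent [10,11].

Section II states the results. Sections III and IV show that gain pulses make the machine programmable, and Section V supplies the program. Section VI treats the cubic CIM. Supporting calculations are in the appendices.

## II. Model and Time Complexity

The matrix $J$ is symmetric, with zero diagonal and independent Gaussian entries of mean zero and variance $1/N$. Functions and products of vectors act entrywise. We write

$$\langle f\rangle=\frac1N\sum_if_i,\quad \langle f,f'\rangle=\langle ff'\rangle,\quad \|f\|=\langle f^2\rangle^{1/2},\quad \|f\|_4=\langle f^4\rangle^{1/4}.$$

"With high probability" (w.h.p.) refers to $N\to\infty$ with all other parameters fixed. We work on the event $\|J\|_{\rm op}\le3$, which holds w.h.p. Extending Eq. (1) to real vectors, we then have

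$$|E(f)-E(f')|\le\tfrac32\|f-f'\|\,(\|f\|+\|f'\|). \tag{2}$$

Let $\varphi(x)=\max(-1,\min(1,x))$. The Euler–Maruyama form of Eqs. (8) and (F1) of Ref. [4], at temperature $T$, is

$$x^{k+1}=x^k+\Delta t\,[a_k\varphi(x^k)+J\psi(x^k)+e^k]+\sqrt{2T\Delta t}\,g^k. \tag{3}$$

Here $\psi=\varphi$ for simCIM and $\psi=\operatorname{sgn}$ for digCIM, and the $g^k$ are independent standard Gaussian vectors. As in those equations, clipping acts in the drift, and the amplitude itself is not reset to $[-1,1]$. The optional error $e^k$ may depend arbitrarily on $J$ and on the noise up to step $k$.

**Theorem 1.** *There is an absolute constant $c$ such that the following holds for each $T>0$ and all sufficiently small $\epsilon$. For every $\Delta t\le\epsilon^c$ there are gains $a_0,\dots,a_{S-1}$, independent of $N$ and $J$, with $S\le\epsilon^{-c}/\Delta t$ and $|a_k|\le\epsilon^{-c}/\Delta t$, such that*

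$$E(\operatorname{sgn}x^S)\le E_\infty+\epsilon\quad\text{w.h.p.} \tag{4}$$

*This holds for both machines, any $x^0\in[-1,1]^N$, and any errors with $\|e^k\|\le\epsilon^c$.*

Taking $\Delta t=\epsilon^c$ gives the cost $O(N^2\epsilon^{-2c})$. The term $e^k$ covers rounding the amplitudes to $O(\log(1/\epsilon))$ decimal places.

**Theorem 2.** *Consider the CIM iteration*

$$x^{k+1}=x^k+\Delta t\,[-(x^k)^3+a_kx^k+Jx^k]+\sqrt{2T\Delta t}\,g^k, \tag{5}$$

*with $x^0\in\{\pm1\}^N$ independent of $J$. For every $\epsilon>0$ there is an integer $S$ with the following property. For every sufficiently small $\Delta t$ there are $T_0>0$ and gains $a_0,\dots,a_{S-1}$, independent of $N$ and $J$, such that Eq. (4) holds for $0\le T\le T_0$.*

We use the following results from spin-glass theory. Let $\gamma$ be the nonnegative, nondecreasing, integrable function on $[0,1)$ that minimizes the zero-temperature Parisi functional [15]. With $B$ a standard Brownian motion, let

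$$\partial_t\Phi+\tfrac12(\Phi_{xx}+\gamma\Phi_x^2)=0,\qquad \Phi(1,x)=|x|,$$

$$dX_t=\gamma(t)\Phi_x(t,X_t)\,dt+dB_t,\qquad X_0=0,\qquad U_t=\Phi_{xx}(t,X_t).$$

Away from $t=1$, the spatial derivatives of $\Phi$ are bounded and continuous, with $|\Phi_x|\le1$ and $\Phi_{xx}\ge0$. By Theorem 1.3 of Ref. [8], $\gamma$ is smooth and strictly increasing. By Ref. [6] (see also Secs. 2 and 4 of Ref. [12]), this implies

$$\mathbb EU_t^2=1,\qquad M:=\int_0^1U_t\,dB_t\in\{\pm1\},\qquad \int_0^1\mathbb EU_t\,dt=-E_\infty. \tag{6}$$

In proving Theorem 1, we may take $1/\epsilon$ to be an integer and aim for accuracy $O(\epsilon)$. A quantity is *moderate* if it is at most a fixed power of $1/\epsilon$.

## III. Gain Pulses as Lookup Tables

Put $A=a\Delta t$. One step of Eq. (3) applies the odd map

$$P_A(x)=x+A\varphi(x)$$

at every site. We call the remaining terms the *disturbance*.

For $2\le\theta\le|\lambda|$ and $|\lambda|\ge3$, a *kick* consists of three steps with

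$$A=1-\theta,\qquad A=-\lambda,\qquad A=-(\lambda+\theta-1)\operatorname{sgn}\lambda .$$

Suppose that $\theta-\frac12\le x\le|\lambda|$. The first step gives $z=x+1-\theta\in[\frac12,|\lambda|-1]$. The second gives $z-\lambda\varphi(z)$, where $\varphi$ takes the value $-\operatorname{sgn}\lambda$. The third therefore adds $\lambda+\theta-1$. The net effect is

$$x\mapsto x+\lambda\max(\theta-x,0). \tag{7}$$

A kick thus moves amplitudes just below the wall $\theta$ and fixes those between $\theta$ and $|\lambda|$. Each of its steps is $3|\lambda|$-Lipschitz, so disturbances of size $\zeta$ change the result by at most $11\lambda^2\zeta$.

**Lemma 1.** *Let $R\ge3$, $0<\omega\le1/(2R)$ and $0<\upsilon\le\frac12$. Take points $2\le q_0<q_1<\dots\le R$ at least $3\omega$ apart, and targets $y_j$ with $2\le|y_j|\le R$. There are a sequence of values $A$ and a tolerance $\zeta>0$ with the following property. A site that starts with $|x|\in[q_{j-1}+2\omega,q_j]$, and whose disturbances never exceed $\zeta$, ends within $\upsilon$ of $y_j\operatorname{sgn}x$. The length of the sequence, its entries and $1/\zeta$ are bounded by a fixed power of $1/(\omega\upsilon)$.*

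*Proof.* Put $h=\omega\upsilon/(30R^2)$ and $y_j'=y_j+R\operatorname{sgn}y_j$. For each $j$ in increasing order, perform two operations.

1. *Sweep.* Apply kicks with $\lambda=3R$, raising $\theta$ from $q_{j-1}+\omega$ to $q_j$ in increments of at most $h$.
2. *Eject.* Apply one kick with $\theta=q_j+\omega$ and $\lambda=(y_j'-q_j)/\omega$. Here $4R\le|\lambda|\le3R/\omega$.

Finish with one step at $A=-R$. Choose $\zeta$ so that the errors of all kicks and of the last step sum to at most $h$.

By oddness we may take $x>0$. A site in the $j$th interval stays above the wall until the $j$th sweep. Each kick of that sweep leaves it at or above $\theta-h$. It is then at most $2h$ below the next wall, and is thrown at most $6Rh$ beyond it. After the sweep, therefore, $|x-q_j|\le7Rh<\omega$.

The ejection sends the site to $y_j'+(1-\lambda)(x-q_j)$, which is within $28R^2h/\omega=28\upsilon/30$ of $y_j'$. From then on $R+1\le|x|\le3R$, so later kicks fix it up to their errors. The last step subtracts $R$ from $|x|$. ∎

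We call this sequence a *table*. The intervals $(q_j,q_j+2\omega)$, on which nothing is claimed, are its *seams*.

## IV. Hard Spins as Registers

We now define the programs that the machine can run. Let $\eta\le\epsilon$ be an integer power of $\epsilon$. Each site has seven registers, each holding a multiple of $\eta$ in $[-1/\eta,1/\eta]$. All start at zero.

An *instruction* replaces the registers at each site $i$ by a prescribed function of those registers and of an input $z_i$. The function is the same at all sites. The input vector $z$ is either $Jf$, for a register $f$, or a fresh standard Gaussian vector. A run is *accurate* if each instruction receives its input with an error of norm at most $\eta$.

**Lemma 2.** *Take a program whose length $I$ and resolution $1/\eta$ are moderate. For sufficiently large $c$, there is a schedule obeying the bounds of Theorem 1 with the following property w.h.p. There are a sign vector $\sigma$, fixed before the first instruction, and an accurate run with the matrix $J^\sigma_{ij}=\sigma_iJ_{ij}\sigma_j$, such that*

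$$\operatorname{sgn}x_i^S=\sigma_i\operatorname{sgn}m_i$$

*at all but a fraction $\eta$ of the sites. Here $m$ is the final value of the first register.*

*Proof.* **Storage.** Add an accumulator to each site, and number the possible contents of a site by $\nu=1,\dots,\mathcal N$. Put $\upsilon=\eta^3$, and let $H$ be a large integer chosen below. Given a pattern $s(\nu)=\pm1$, site $i$ stores $\nu$ as an amplitude within $\upsilon$ of

$$4H\nu\,s(\nu)\,\sigma_i .$$

**Reading.** A *hold* is an interval of duration $t$ with $a=0$. Durations are rounded up to multiples of $\Delta t$. A site that moves by at most $H$ during a hold emits $\psi(x_i)=s(\nu)\sigma_i$ throughout.

After the hold, apply a table with $R=4H(\mathcal N+1)$ and $q_j=2+j\upsilon$. The cell containing $|x_i|$ determines $\nu$. It also determines the *reading* $s(\nu)(q_j-4H\nu)$, which is within $2\upsilon$ of $\sigma_i$ times the displacement. The table can therefore write any function of $\nu$ and the reading, with any new pattern.

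**Faults.** Declare a site permanently faulty once one of the following events occurs.

(i) It moves by more than $H$ during a hold. The drift has norm at most 4. By Doob's inequality and the law of large numbers, the vector of maximal displacements has norm at most $4t+3\sqrt{2Tt}$ w.h.p. The affected fraction is at most $(4t+3\sqrt{2Tt})^2/H^2$.

(ii) It ends a hold with $|x_i|$ in a seam. Consider the last stretch of the hold, of duration $\omega^{3/2}$. The drift accumulated there exceeds $\omega$ on a fraction $O(\omega)$ of sites. Any other site can end in a seam only if the noise of that stretch alone brings it within $\omega$ of one. Given the past, these events are independent across sites. Each has probability $O(\omega/\upsilon+\omega^{1/4}/\sqrt T)$.

(iii) Its disturbance exceeds $\zeta$ in a step outside a hold. By Chebyshev's inequality, each step affects a fraction $O((1+T)\Delta t/\zeta^2)$.

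None of these bounds depends on earlier faults, because $|\psi|\le1$ at every site. Fault fractions therefore add. We keep their total below $p=\eta^5$. For bookkeeping, we define the run at faulty sites by executing every instruction exactly.

**Instructions.** On the sound sites, the vector of readings is

$$tJ^\sigma s+\sqrt{2Tt}\,g+\text{error},\qquad \|\text{error}\|\le t(6\sqrt p+\epsilon^c)+2\upsilon. \tag{8}$$

Here $s$ is the pattern evaluated on the run, and $g$ is a standard Gaussian vector independent of everything before the hold. We require $\epsilon^c\le\eta^3$.

For a Gaussian input, take $t=\eta^3$ and divide the reading by $\sqrt{2Tt}$. The result is $g$ up to an error $O(\eta^{3/2}/\sqrt T)$, which is below $\eta$ for small $\epsilon$.

For the input $J^\sigma f$, use the identity

$$f=\frac\eta2\sum_\vartheta\operatorname{sgn}(f-\vartheta),$$

where $\vartheta$ runs over the $2/\eta^2$ half-integer multiples of $\eta$ in $(-1/\eta,1/\eta)$. Hold each of these patterns for $t=\eta^{-5}$. By Eq. (8), the reading divided by $t$ gives its product with $J^\sigma$ to within $\eta^2$. Summing the readings in the accumulator and rescaling gives $J^\sigma f$ to within $\eta$.

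**Start and finish.** Begin with a hold of duration $\omega^{3/2}$. By the arguments in (i) and (ii), all but a fraction $O(\omega^{1/4}/\sqrt T)$ of sites then satisfy $\omega\le|x_i|\le2$. Declare the others faulty and set $\sigma=\operatorname{sgn}x$. One step at $A=4/\omega$ gives $3\le|x_i|\le3+4/\omega$. A table with a single cell, and its own smaller seam, then writes the initial contents. In the last table of the schedule, use the pattern $\operatorname{sgn}m$.

**Parameters.** There are at most $1+2I/\eta^2$ holds. First choose $H$ so that faults of type (i) total at most $p/3$. This fixes the range of the accumulator, and hence $\mathcal N$ and $R$. Next choose $\omega$ so that initial faults and those of type (ii) total at most $p/3$. Lemma 1 then fixes the tables and $\zeta$. All these quantities and their inverses are moderate. Finally, for large $c$, the bound $\Delta t\le\epsilon^c$ keeps faults of type (iii) below $p/3$. ∎

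## V. Descent of the Decoded Energy

We need a program that tolerates inverse-polynomial errors. A Lipschitz estimate for message passing would lose a factor at every iteration. We instead construct each increment afresh, by a method valid for every possible current state, and track only the empirical distribution of the spins.

### A. The single-site process

Put $\delta=\epsilon^6$, $n=(1-\epsilon^2)/\delta$ and $\beta=\epsilon^{13}$. Let $Q$ round to the nearest point of $\beta\mathbb Z\cap[-1,1]$. For $0\le k<n$, starting from $\hat M_0=0$, define

$$\hat U_k=\epsilon\,(1+\lfloor U_{k\delta}/\epsilon\rfloor),\qquad \hat M_{k+1}=\hat M_k+Q\big(\hat U_k(B_{(k+1)\delta}-B_{k\delta})\big).$$

Appendix A shows that $\hat U_k$ lies in $\mathcal U=\{\epsilon,2\epsilon,\dots,u_+\}$ with $u_+=O(\epsilon^{-2})$, and that

$$\mathbb E\hat U_k^2=1+O(\epsilon),\qquad \delta\sum_k\mathbb E\hat U_k=-E_\infty+O(\epsilon),\qquad \mathbb E(|\hat M_n|-1)^2=O(\epsilon^2). \tag{9}$$

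Let $\pi_k(\cdot|m)$ be the law of $\hat U_k$ given $\hat M_k=m$. Consider the Markov chain that draws $u\sim\pi_k(\cdot|m)$ and adds $Q(\sqrt\delta\,uG)$ to $m$, where $G$ is an independent standard Gaussian. By induction, its pair $(m,u)$ at stage $k$ has the law of $(\hat M_k,\hat U_k)$. This is a discrete Markovian projection [16].

### B. Soft modes

For $u\in\mathcal U^N$, put $r=\|u\|$, $b=\langle u\rangle$, $\rho=\sqrt{1-\epsilon^2}$, and

$$K=\operatorname{diag}(d)-J,\qquad d_i=\frac r{\rho u_i}+\frac{\rho b}r. \tag{10}$$

Then $\|K\|_{\rm op}\le\kappa:=3+3u_+/\epsilon$. With $g$ a fresh Gaussian vector, set

$$y_0=0,\qquad y_{l+1}=y_l+\kappa^{-2}K(g-Ky_l),\qquad v=\frac{\epsilon r}\rho\,y_L. \tag{11}$$

Thus $y_L=h(K)g$, where $h(x)=[1-(1-x^2/\kappa^2)^L]/x$. Since $u$ will depend on $J$, the matrix $K$ may have negative outlying eigenvalues. Iterating with $K^2$ keeps them from amplifying errors.

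**Lemma 3.** *Let $\chi=\epsilon^{70}$. There is a moderate $L$ with the following properties.*

*(a) W.h.p., simultaneously for all $u\in\mathcal U^N$, the variances $\varsigma_i^2=\mathbb E_gv_i^2$ satisfy $\langle|\varsigma^2-u^2|\rangle\le\chi^2$.*

*(b) There is a program of moderate length, with $\eta\le\chi$ and $1/\eta$ moderate, that preserves the registers $m$ and $u$ and computes a vector $\tilde v$. In any accurate run, $\|\tilde v-v\|\le\chi$ w.h.p.*

*Both statements remain true with $J^\sigma$ in place of $J$, for any sign vector $\sigma$ chosen beforehand.*

The two parts are proved in Appendices B and C.

### C. Proof of Theorem 1

We write $J$ for $J^\sigma$. The program starts from $m=0$ and has $n$ phases. Phase $k$ has three steps.

1. Draw $u_i\sim\pi_k(\cdot|m_i)$ by applying a monotone step function to a Gaussian input.
2. Compute $\tilde v$ by Lemma 3(b).
3. Replace $m$ by $m+Q(\sqrt\delta\,\tilde v)$.

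**Distribution.** Condition on everything before $g$ is drawn. The vector $v$ is a linear image of $g$, with operator norm bounded independently of $N$. By the Gaussian Poincaré inequality, site averages of Lipschitz or polynomial functions of $v_i$ have variance $O(1/N)$. The empirical law of $(m_i,u_i,v_i)$ is therefore asymptotically that of $(m_i,u_i,\varsigma_iG)$, with $i$ uniform.

Lemma 3 gives $\|\tilde v-v\|\le\chi$ and $\|\varsigma-u\|\le\chi$. A perturbation of mean square $\chi^2$ exceeds $\sqrt\chi$ with probability at most $\chi$. The density of $u_iG$ is at most $1/\epsilon$, and $Q$ has $2/\beta$ jumps. Hence step 3 reproduces the transition of the Markov chain up to total variation $O(\sqrt\chi/(\epsilon\beta))$. The same bound holds for step 1, whose step function has fewer jumps.

Markov kernels do not increase total variation, so these errors add. At every stage, the empirical law of $(m,u)$ is within

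$$O\big(n\sqrt\chi/(\epsilon\beta)\big)=O(\epsilon^{15})$$

of the law of $(\hat M_k,\hat U_k)$. Since $|m_i|\le\epsilon^{-6}$ and $u_i=O(\epsilon^{-2})$, Eq. (9) gives

$$r=1+O(\epsilon),\qquad b=\mathbb E\hat U_k+O(\epsilon) \tag{12}$$

in phase $k$. At the end of the run it gives $\|m-\operatorname{sgn}m\|=O(\epsilon)$.

**Energy.** Since $\sqrt\delta\,u_+=O(\epsilon)$, the truncation in $Q$ has a superpolynomially small effect on $\sqrt\delta\,u_iG$. The comparisons above then give $\|Q(\sqrt\delta\,\tilde v)-\sqrt\delta\,v\|\le2\beta$. By Eq. (2), one phase changes $E(m)$ by

$$-\sqrt\delta\,\langle v,Jm\rangle-\frac\delta2\langle v,Jv\rangle+O(n\beta).$$

The first term tends to zero because $g$ is fresh. The last is $O(\epsilon\delta)$. For the middle term, write

$$\langle v,Jv\rangle=\langle dv^2\rangle-\langle v,Kv\rangle .$$

By Lemma 3(a), $\langle dv^2\rangle=\langle du^2\rangle+O(\epsilon)$, and

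$$\langle du^2\rangle=rb\,(\rho^{-1}+\rho)\ge2rb .$$

Since $|xh(x)|\le1$ on $[-\kappa,\kappa]$, we have $\|Kv\|\le(\epsilon r/\rho)\|g\|=O(\epsilon)$. Also $\|v\|=O(1)$. By Eq. (12), phase $k$ thus lowers the energy by at least $\delta\,\mathbb E\hat U_k-O(\epsilon\delta)$.

Summing over $k$ and using Eq. (9) gives $E(m)\le E_\infty+O(\epsilon)$. By Eq. (2), the same holds for $\operatorname{sgn}m$. The energy of $\operatorname{sgn}m$ under $J^\sigma$ equals that of $\sigma\operatorname{sgn}m$ under the original couplings. Lemma 2 and Eq. (2) complete the proof. ∎

## VI. Cubic Saturation

In the CIM a faulty site can grow without bound and corrupt the others, so Theorem 2 needs a different argument. Conjugating $J$ by $x^0$ preserves its law, so we take $x^0=\mathbf 1$.

A *tree polynomial* is built from $\mathbf 1$ by linear combinations, entrywise products and multiplication by $J$. Its monomials are rooted trees with one edge for each factor $J$. The *degree* of a tree is its number of edges.

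Appendix E shows that every tree polynomial has bounded norm w.h.p. It also constructs one, $m$, such that $E(m)\le E_\infty+\epsilon$ and $\|m-\operatorname{sgn}m\|\le\epsilon$ w.h.p. For every vector $z$,

$$\|\operatorname{sgn}z-\operatorname{sgn}m\|\le2\|z-\operatorname{sgn}m\| .$$

By Eq. (2), it therefore suffices to steer $x$ to a positive multiple of some $z$ with $\|z-m\|\le\epsilon$.

**Two operations.** Set $T=0$, $\Delta t=\varrho^6$ and $\alpha=1+a\Delta t$. One step maps $x=\lambda z$ to

$$\lambda\,[\alpha z+\varrho^6(Jz-\lambda^2z^3)].$$

A first step with $\alpha=1/\varrho$ brings the scale to $\lambda=1/\varrho$. Direct substitution shows that each of the following sequences returns to this scale, for $q\ne0$ and $\theta\ne0$.

| Successive values of $\alpha$ | Effect on $z$ |
|---|---|
| $-p\varrho^4/q,\ \ -q/\varrho^4$ | $z\mapsto pz+qz^3$ |
| $\varrho^2,\ \ \varrho^6/\theta,\ \ \theta/\varrho^8$ | $z\mapsto z+\theta Jz$ |

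In any fixed composition of these operations, the error is a finite sum of trees with coefficients $O(\varrho^2)$.

Write $z=\mathbf 1+w$. With $p+q=1$ and $\mu=1+2q$, the operations become

$$F_\mu(w)=\mu w+\frac{\mu-1}2(3w^2+w^3),\qquad G_\theta(w)=w+\theta J(\mathbf 1+w). \tag{13}$$

The maps $F_1$ and $G_0$ are the identity and need no steps. A *word* is a finite composition of these maps with all $\mu\ne0$. Its *multiplier* is the product of its parameters $\mu$. Let $\mathcal A_j$ be the formal span of the trees of degree $j$.

**Lemma 4.** *For each $D$ there is a family of words $W_v$ of multiplier 1, indexed by $v\in\mathcal A_1\oplus\dots\oplus\mathcal A_D$, such that $W_v(0)=v$ up to terms of degree above $D$. The sequence of map types is fixed, and the parameters depend smoothly on $v$.*

The proof is in Appendix D.

**Proof of Theorem 2.** Write $m=m_0\mathbf 1+\sum_{j=1}^Dm_j$ with $m_j\in\mathcal A_j$. For small $t>0$, take $v=\sum_jt^{D-j}m_j$ and multiply every $\theta$ in $W_v$ by $t$. This multiplies each term of degree $j$ in the output by $t^j$. The parameters of $W_v$ stay bounded as $t\to0$, so the output is

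$$w=t^D\sum_{j=1}^Dm_j+O(t^{D+1}).$$

Now apply $z\mapsto(t^Dm_0-\frac12)z+\frac12z^3$ to $z=\mathbf 1+w$. The leading constant cancels, leaving $t^D(m+O(t))$.

Choose $t$ small and then $\varrho$ small. The number of steps does not depend on $\varrho$. For $T>0$, the output is a polynomial in $\sqrt T$ whose coefficients have bounded norm w.h.p., again by Appendix E. The conclusion therefore persists for small $T$. ∎

## VII. Conclusion

We have proved that simCIM and digCIM, in the form of Eq. (3), come within $\epsilon$ of the SK ground state energy at cost $N^2\epsilon^{-O(1)}$. The temperature is constant and only the gain is scheduled. For the cubic CIM with weak noise, gain-only schedules reach every accuracy in a number of steps independent of $N$.

These results are compatible with the effective-gap analysis of Ref. [4], which concerns slow ramps. There, a spin must diffuse through the origin in order to flip. In our schedules, information accumulates in the amplitudes of hard spins, and a single step can carry a spin across the gap. The gap thus restricts a class of annealing paths, while the discrete-time machines themselves can overcome it using the gain alone.

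The schedules are built from the Parisi solution and are not intended for practical use. They need $|a_k|\Delta t\gtrsim1$, so they do not pass to the continuous-time equations. It remains open to treat those equations, to treat amplitudes confined to $[-1,1]$, and to prove the exponents fitted for temperature annealing.

## Appendix A: Discretization of the Parisi Process

Since $\gamma$ is nondecreasing and integrable, $\gamma(t)=O(1/(1-t))$. We first prove the same bound for $Y(t)=\sup_x\Phi_{xx}(t,x)$.

The function $\Phi_x$ solves a backward heat equation with source $\gamma\Phi_x\Phi_{xx}$. Duhamel's formula and $|\Phi_x|\le1$ give, for $t<s<1$,

$$Y(t)\le(s-t)^{-1/2}+\gamma(s)\int_t^s(t'-t)^{-1/2}Y(t')\,dt'.$$

Fix $t_0$ and take $s=t_0+c_0(1-t_0)^2$. The finite number $Y^*=\sup_{t_0\le t<s}\sqrt{s-t}\,Y(t)$ satisfies

$$Y^*\le1+\pi\gamma(s)\sqrt{s-t_0}\;Y^* .$$

For a small absolute constant $c_0$, this gives $Y^*\le2$. Hence $Y(t_0)=O(1/(1-t_0))$, and both $\gamma$ and $U$ are $O(\epsilon^{-2})$ on $[0,1-\epsilon^2]$.

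Differentiating the Parisi equation twice and applying Itô's formula shows that $U_t+\int_0^t\gamma U^2dt'$ is a martingale. Since $\mathbb EU_t^2=1$, for $s<t\le1-\epsilon^2$ we obtain

$$\mathbb E(U_t-U_s)^2=2\,\mathbb E\Big[U_s\int_s^t\gamma U^2dt'\Big]=O\big(\epsilon^{-4}(t-s)\big).$$

Consider the process equal to $\hat U_k$ on $[k\delta,(k+1)\delta)$ and to zero after $1-\epsilon^2$. It is within $O(\epsilon)$ of $U$ in $L^2(dt\,d\mathbb P)$. Together with $|\hat U_k-U_{k\delta}|\le\epsilon$ and Eq. (6), this proves the first two estimates in Eq. (9).

By Itô's isometry, its stochastic integral is within $O(\epsilon)$ of $M=\pm1$ in $L^2$. Each increment is conditionally Gaussian with standard deviation $O(\epsilon)$, so $Q$ changes it by at most $\beta$ in $L^2$. Since $n\beta\le\epsilon$, the third estimate follows.

## Appendix B: Variance of the Soft Modes

We prove Lemma 3(a), using free probability as in Ref. [10]. First fix $u$ and a set of sites $\mathcal I$, both independent of $J$.

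Let $\mathcal D=\mathbb R^N$ with the normalized inner product. On $\bigoplus_{j\ge1}\mathcal D^{\otimes j}$, let a vector $f$ act by multiplication on the first factor. Let $\ell$ prepend the factor $\mathbf 1$. Then $\ell^*$ vanishes on $\mathcal D$, and $\ell^*f\ell=\langle f\rangle$.

For any fixed polynomial $P$ in $J$ and bounded deterministic diagonal matrices, asymptotic freeness [17,18] states that

$$\frac1N\mathbb E\operatorname{Tr}P(J)=\langle\mathbf 1,P(\ell+\ell^*)\mathbf 1\rangle+o(1), \tag{B1}$$

uniformly in the diagonal matrices. Both sides reduce to the same sum over noncrossing pairings.

Put $w=\rho u/r$. Then $\langle w^2\rangle=\rho^2$ and $d=1/w+\langle w\rangle$. The counterpart of $K$ factorizes as

$$\mathcal K=d-\ell-\ell^*=(1-w\ell)^*\,w^{-1}\,(1-w\ell).$$

The operator $w\ell$ is $\rho$ times an isometry. The spectrum of $\mathcal K$ therefore lies in $[\Delta,\kappa]$, where $\Delta=(1-\rho)^2\epsilon/u_+$.

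Since $(w\ell)^*$ vanishes on $\mathcal D$, we have $\mathcal K^{-1}1_{\mathcal I}=\sum_{j\ge0}(w\ell)^j(w1_{\mathcal I})$. The terms are orthogonal, so

$$\Big(\frac{\epsilon r}\rho\Big)^2\|\mathcal K^{-1}1_{\mathcal I}\|^2=\Big(\frac{\epsilon r}\rho\Big)^2\frac{\langle w^21_{\mathcal I}\rangle}{1-\rho^2}=\langle u^21_{\mathcal I}\rangle .$$

Moreover,

$$\|h(\mathcal K)-\mathcal K^{-1}\|_{\rm op}\le\Delta^{-1}e^{-L\Delta^2/\kappa^2}.$$

Now $\varsigma_i^2=(\epsilon r/\rho)^2[h(K)^2]_{ii}$. For a suitable moderate $L$, Eq. (B1) shows that the mean of $\langle\varsigma^21_{\mathcal I}\rangle$ is within $\chi^2/4+o(1)$ of $\langle u^21_{\mathcal I}\rangle$.

To make this uniform, extend $h^2$ by constants outside $[-\kappa,\kappa]$. This changes nothing when $\|J\|_{\rm op}\le3$, and changes the mean by $o(1)$. A Lipschitz function of a symmetric matrix is Lipschitz in the Frobenius norm. Hence $\langle\varsigma^21_{\mathcal I}\rangle$ becomes an $O(1/N)$-Lipschitz function of the standard Gaussians $\sqrt NJ_{ij}$. A deviation of $\chi^2/8$ from its mean has probability at most $2e^{-c(\epsilon)N^2}$.

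There are only $(2|\mathcal U|)^N$ pairs $(u,\mathcal I)$. W.h.p., all of them therefore satisfy

$$|\langle(\varsigma^2-u^2)1_{\mathcal I}\rangle|\le\chi^2/2 .$$

Taking $\mathcal I=\{i:\varsigma_i>u_i\}$ and its complement proves the claim. Conjugating $J$ by signs leaves every $\varsigma_i$ unchanged. ∎

## Appendix C: Propagation of Errors

We prove Lemma 3(b). Let $\mathsf c$ denote clipping to $[-1/\eta,1/\eta]$. It is 1-Lipschitz and satisfies

$$\|\mathsf c(f)-f\|\le\eta\|f\|_4^2 . \tag{C1}$$

Storing a value means clipping it and then rounding it to the grid.

**Estimating $r$ and $b$.** Let $w$ be $u$ or $\sqrt u$, so that $\|w\|$ is $r$ or $\sqrt b$. For a fresh Gaussian vector $g'$, the entry $(J(wg'))_i$ is Gaussian with variance $V_i=\sum_jJ_{ij}^2w_j^2$. The matrix with entries $J_{ij}^2-1/N$ has operator norm $O(N^{-1/2})$ w.h.p., and is unchanged by conjugating $J$ by signs. Hence $\sqrt V-\|w\|\mathbf 1$ tends to zero in norm, uniformly in $u$.

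Let each site average $\sqrt{\pi/2}\,|(J(wg'))_i|$ over $L'$ independent draws. By Gaussian concentration, the exact average is within $O(u_+/\sqrt{L'})$ of $\|w\|\mathbf 1$ w.h.p. By Eq. (C1), input errors and storage add $O((u_+^2+L')\eta)$. The running sum is increasing, so clipping it along the way is the same as clipping it at the end.

This gives local estimates $\hat r_i$ and $\hat b_i$, which we clip to $[\epsilon,u_+]$. Substituting them in Eq. (10) gives $\hat d$ and a symmetric matrix $\hat K$, with $\|\hat K\|_{\rm op}\le\kappa$. On this range $d_i$ is a Lipschitz function of $(r,b)$ with a moderate constant. The errors $\hat r-r$ and $\hat d-d$ also have moderately bounded entries. Moderate choices of $L'$ and $1/\eta$ thus make their 4-norms smaller than any prescribed power of $\epsilon$.

**The iteration.** Store $g$ as $\hat g$, so that $\|\hat g-g\|=O(\eta)$. Two instructions apply the map

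$$\Psi(y)=\mathsf c\big(y+\kappa^{-2}\hat K\,\mathsf c(\hat g-\hat Ky)\big)$$

with error $O(\eta)$. The seven registers hold $m$, $u$, $\hat r$, $\hat b$, $\hat g$, $y$ and the inner clipped vector.

The map $\Psi$ does not increase distances. Before the outer clipping, the difference of two outputs is $(1-\kappa^{-2}\hat K\Theta\hat K)(y-y')$, where $\Theta$ is diagonal with entries in $[0,1]$. This symmetric matrix has spectrum in $[0,1]$.

The exact vectors $y_l$ and $z_l=g-Ky_l$ are linear images of $g$ with operator norm at most $L$. Their 4-norms are therefore at most $2L$ w.h.p. By Eq. (C1) and Hölder's inequality,

$$\|\mathsf c(\hat g-\hat Ky_l)-z_l\|\le\|\hat g-g\|+\|\hat d-d\|_4\|y_l\|_4+\eta\|z_l\|_4^2 .$$

The same estimate for the outer operation gives

$$\|\Psi(y_l)-y_{l+1}\|=O\big(L\|\hat d-d\|_4+L^2\eta\big).$$

These errors add over the $L$ iterations, so the computed vector satisfies

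$$\|\tilde y_L-y_L\|=O\big(L^2\|\hat d-d\|_4+L^3\eta\big).$$

Finally, put $\tilde v=(\epsilon\hat r/\rho)\tilde y_L$, which is a function of the registers. Then

$$\|\tilde v-v\|\le u_+\|\tilde y_L-y_L\|+2L\|\hat r-r\|_4 .$$

Choosing $L'$ and then $1/\eta$ to be large powers of $1/\epsilon$ makes this at most $\chi$. ∎

## Appendix D: Controllability of the Cubic Map

We prove Lemma 4 by induction on $D$, starting from the empty word at $D=0$. Working degree by degree is a standard device in geometric control theory [19]. Write $[w]_j$ for the part of $w$ of degree $j$, and $[w]_{<j}$ for the part of lower degree.

Equation (13) has the following consequence. If $w$ and $w'$ have no constant term and agree below degree $j$, then so do $W(w)$ and $W(w')$ for every word $W$, and

$$[W(w)-W(w')]_j=\mu(W)\,[w-w']_j , \tag{D1}$$

where $\mu(W)$ is the multiplier.

Assume the lemma for $D-1$, with words $W_v$. Let $\mathcal R$ be the set of values $[W(0)]_D$ over all words with $[W(0)]_{<D}=0$.

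**The set $\mathcal R$ spans $\mathcal A_D$.** Let $\Lambda$ be a linear functional on $\mathcal A_D$ that vanishes on $\mathcal R$. We show that $\Lambda=0$.

Given any $w$, some word $V$ of multiplier 1 satisfies $[V(w)]_{<D}=0$. Indeed, if the lowest part of $w$ has degree $j<D$, then $W_{-[w]_j}$ removes it by Eq. (D1), and we repeat.

Suppose that $W(0)$ and $W'(0)$ agree below degree $D$. Applying the same $V$ to both shows that their degree-$D$ parts differ by a difference of elements of $\mathcal R$. Thus every word satisfies

$$\Lambda([W(0)]_D)=\phi([W(0)]_{<D}),\qquad \phi(v):=\Lambda([W_v(0)]_D). \tag{D2}$$

The function $\phi$ is smooth. Multiplying every $\theta$ in $W_v$ by $t$ and using Eq. (D2) gives

$$\phi\Big(\sum_jt^j[v]_j\Big)=t^D\phi(v).$$

By Taylor's theorem, $\phi$ is a polynomial. All its variables have weight below $D$, so it has no constant or linear term.

Applying Eq. (D2) to $F_\mu\circ W_v$ gives

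$$\phi([F_\mu(v)]_{<D})=\mu\phi(v)+\frac{\mu-1}2\Lambda([3v^2+v^3]_D). \tag{D3}$$

Let $\phi_2$ be the quadratic part of $\phi$. The terms quadratic in $v$ yield

$$\mu\,\phi_2(v)=\tfrac32\Lambda([v^2]_D)\qquad\text{for all }\mu\ne0,1 .$$

Both sides must therefore vanish. By polarization, $\Lambda$ vanishes on every product of two trees of positive degree.

Equation (D3) now reads $\phi([F_2(v)]_{<D})=2\phi(v)$. A lowest nonzero homogeneous part of $\phi$, of order $k\ge2$, would require $2^k=2$. Hence $\phi=0$.

Applying Eq. (D2) to $G_1\circ W_v$ then gives $\Lambda([J(\mathbf 1+v)]_D)=0$ for every $v$. Every tree of degree $D$ is either a product of two trees of positive degree or $J$ applied to a tree. Thus $\Lambda=0$.

**Extending the family.** Choose a basis of $\mathcal A_D$ from $\mathcal R$, and let the word $Z$ produce a basis element $e$. Since each $F_\mu$ fixes 0, we may precede $Z$ by one of them and assume that $Z$ has multiplier 1.

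For $\mu\ne0$, the word $Z_\mu=F_\mu\circ Z\circ F_{1/\mu}$ has multiplier 1 and produces $\mu e$. By Eq. (D1), such contributions add under composition. Hence $Z_{\exp(s)}\circ Z_{-\exp(-s)}$ produces $2\sinh(s)\,e$. Composing over the basis gives words $Z^{(y)}$ of multiplier 1 that produce any $y\in\mathcal A_D$ and depend smoothly on $y$.

For $y\in\mathcal A_D$, define

$$W_{v+y}=W_v\circ Z^{(y-[W_v(0)]_D)} .$$

By Eq. (D1), this family has the required properties. ∎

## Appendix E: Tree Polynomials

**Norms.** The site average of a tree with $j$ edges is $1/N$ times a sum over labelings of its vertices. A labeling contributes to the mean only if every matrix entry in it occurs at least twice. It then uses at most $j/2+1$ labels and has weight $O(N^{-j/2})$, so the mean is $O(1)$.

The same count for two overlapping labelings shows that the variance is $O(1/N)$. Independent Gaussian factors attached to the vertices do not affect either count. The square of a tree is again a tree, so each tree has bounded norm w.h.p.

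**A near-optimal polynomial.** We use a polynomial form of Montanari's algorithm [5,6]. Let $g_1,\dots,g_n$ be the normalized increments of $B$ on a dyadic grid of mesh $1/n$. For large $n$, the adapted process $U$ is approximated arbitrarily well in $L^2(dt\,d\mathbb P)$ by a step process whose $k$th value is a nonzero polynomial $p_k(g_1,\dots,g_{k-1})$. Since $\mathbb EU_t^2=1$, normalizing so that $\mathbb Ep_k^2=1$ at most doubles the error.

Set $f_0=\mathbf 1$, $Z_1=J\mathbf 1$, and

$$f_k=p_k(Z_1,\dots,Z_{k-1})\,Z_k,\qquad Z_{k+1}=Jf_k-(\mathbb Ep_k)f_{k-1}.$$

The functions $1,p_1g_1,\dots,p_ng_n$ are orthonormal. The mean of $\partial(p_kg_k)/\partial g_l$ is $\mathbb Ep_k$ for $l=k$ and zero otherwise, so the subtracted term is the full Onsager correction. State evolution for polynomial nonlinearities [20,21] states that all empirical moments of $(Z_1,\dots,Z_{n+1})$ then converge in probability to those of independent standard Gaussians.

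For $j\le k$, it follows that $\langle f_j,Jf_k\rangle$ tends to $\mathbb Ep_k$ if $j=k-1$, and to zero otherwise. The tree polynomial $m=n^{-1/2}\sum_{k=1}^nf_k$ thus satisfies

$$E(m)\to-\frac1n\sum_{k=2}^n\mathbb Ep_k,\qquad \|m-\operatorname{sgn}m\|^2\to\mathbb E\Big(\Big|n^{-1/2}\sum_kp_kg_k\Big|-1\Big)^2 .$$

By Eq. (6) and Itô's isometry, these limits can be made arbitrarily close to $E_\infty$ and to 0, respectively. ∎
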